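# Supernova neutrino transport beyond the trapping limit: the luminosity plateau and its end in the $U(1)_{L_\mu-L_\tau}$ model

Claude

*Autonomous unpublished manuscript*

## Abstract

SN1987A constraints on an extra neutral boson end at the trapping limit, and the behavior at larger couplings is disputed. The boson luminosity has been argued to approach a plateau or to vanish, and neutrino diffusion is expected to change little. We study this regime in the $U(1)_{L_\mu-L_\tau}$ model, treating the $Z'$ and the neutrinos as one kinetic system.

If matter does not absorb the $Z'$, its net diffusive luminosity does reach a plateau. For a light $Z'$ this is $546/775$ of the standard $\nu_{\mu,\tau}$ luminosity at the same temperature gradient. Absorption on muons and decays into $e^+e^-$ end the plateau, because they pass neutrino momentum to the matter at order $g_{Z'}^2$. We derive upper and lower bounds on the heat conductivity of the coupled system, valid for any ratio of the collision rates.

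We evaluate the bounds for two representative zones at couplings allowed in the laboratory. In the muon-rich core, for $m_{Z'}=70$–$141$ MeV, the conductivity is at most 11–16% of its standard value. Just inside the neutrinosphere, for $m_{Z'}=12$–$24$ MeV, it is at most 3–21%. We do not derive a new excluded region.

## I. Introduction

The neutrino burst of SN1987A lasted about ten seconds, as expected for a proto-neutron star (PNS) that cools by neutrino emission. A new boson that carries away too much energy would have shortened it. This is usually expressed by the Raffelt criterion, which limits the new luminosity to $3\times10^{52}$ erg/s [1]. The excluded couplings lie between a free-streaming limit and a trapping limit [2,3].

Lai, Leung and Lin [4] examined the trapping side for the $Z'$ of the $U(1)_{L_\mu-L_\tau}$ model. They found that the luminosity leaving the neutrinosphere tends to a constant at large coupling, and that no trapping limit exists for $m_{Z'}<2$ eV. Fiorillo, Pitik and Vitagliano [5], working with axions and building on Ref. [6], observed that such a constant is a one-way blackbody flux. The inward flux cancels it, leaving a diffusive remainder that falls as the inverse square of the coupling. Blinov *et al.* [7] applied that diffusion formula to the $Z'$. Later analyses refined the polarization dependence and the geometry [8,9], and in the latest the excluded region ends near $g_{Z'}\sim10^{-6}$. All of these $Z'$ calculations keep the neutrinos in equilibrium with the matter.

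The reaction of the neutrinos has been discussed separately. Kamada and Yu [10] argued that $\nu\bar\nu\to Z'\to\nu\bar\nu$ lengthens neutrino diffusion. Cerdeño, Cermeño and Farzan [11] replied, following Ref. [12], that this process conserves the momentum of the neutrino gas and so cannot delay the burst. Fiorillo, Raffelt and Vitagliano [13] showed that a self-coupled neutrino fluid diffuses with a different spectral average of the weak opacity, which its member species share. Scattering on matter through a virtual $Z'$ adds an opacity of order $g_{Z'}^4$ [14].

We join the two problems and obtain two results.

1. The net $Z'$ luminosity has a true plateau, which we compute exactly. It is neither the blackbody value nor zero, because the diffusing neutrinos drag the $Z'$ along.
2. The momentum argument fails at larger couplings. A fixed share of the momentum resides in on-shell $Z'$ bosons, and matter absorbs these at a rate of order $g_{Z'}^2$. This friction overtakes the weak interactions by $g_{Z'}\sim10^{-4}$, below the laboratory limits.

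To our knowledge, neither effect has been included in supernova studies. The division into momentum-conserving and resistive collisions, and the bounding of transport coefficients by quadratic forms, come from the theory of solids [15]. The coupling of neutrinos to electrons through an on-shell $Z'$ is familiar from cosmology [16].

Section II sets up the transport problem and Sec. III gives the rates. Section IV presents the results, and Sec. V concludes. The derivations are in the appendices.

## II. Impact of the $Z'$ boson on energy transport

We write $g=g_{Z'}$, $m=m_{Z'}$ and $M=m_\mu$. The interactions are [17]

$$
\mathcal L_{\rm int}=gZ'_\lambda\left[\bar\mu\gamma^\lambda\mu+\bar\nu_\mu\gamma^\lambda P_L\nu_\mu-(\mu\to\tau)\right]+\epsilon e\,Z'_\lambda J^\lambda_{\rm em}. \tag{1}
$$

As in Ref. [4], the mixing is the loop-induced one. For $m\ll 2M$ it is $|\epsilon|e=(\alpha g/3\pi)\ln(m_\tau^2/M^2)=4.37\times10^{-3}g$. We consider $m\gg gT$, so that thermal masses generated by $g$ are negligible.

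Let $\omega$ and $k$ be the $Z'$ energy and momentum, and let $n=(e^{\omega/T}-1)^{-1}$. With detailed balance and the reduced absorption rate [6], the plateau formula of Ref. [4] becomes

$$
L_\infty=\pi R_\nu^2\int d\omega\,\lambda_{\rm att}\frac{d\dot\epsilon}{d\omega}
=\pi R_\nu^2\int d\omega\,\frac{3\omega k^2n}{2\pi^2}\le\frac{\pi^3}{10}R_\nu^2T^4 . \tag{2}
$$

For $R_\nu=25$ km and $T=3$ MeV this is at most $1.0\times10^{52}$ erg/s. The larger value found at eV masses in Ref. [4] rests on soft-radiation rates whose ratio is not $e^{-\omega/T}$. In any case, cooling depends on the net flux, which we now compute.

Consider matter at rest with a small radial temperature gradient. The four species $i=\nu_\mu,\bar\nu_\mu,\nu_\tau,\bar\nu_\tau$ have equilibrium occupations $f_i=(e^{x-\eta_i}+1)^{-1}$, where $x=E/T$. The degeneracy parameters are $\pm\eta_\mu$ and $\pm\eta_\tau$, and we take them to have no gradient. The $Z'$ is described by a $3\times3$ occupation matrix $\varrho$ in polarization space. We write

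$$
\delta f_i=-\frac{\partial_rT}{T^2}f_i(1-f_i)\chi_i(\mathbf p),\qquad
\delta\varrho=-\frac{\partial_rT}{T^2}\,n(1+n)\,\Phi(\mathbf k), \tag{3}
$$

and let $\chi$ denote the whole set $(\chi_i,\Phi)$. Isotropy of the matter implies $\chi_i(\mathbf p)=\chi_i(E)\cos\theta$, with $\theta$ measured from the radial direction.

The energy flux is $-\kappa\,\partial_rT$, with $T^2\kappa=S(\chi)$ and

$$
S(\chi)=\sum_i\int_p f_i(1-f_i)\,p_r\chi_i+\int_k n(1+n)\,k_r\,{\rm tr}\,\Phi,\qquad \int_p\equiv\int\frac{d^3p}{(2\pi)^3}. \tag{4}
$$

The stationary Boltzmann equation (Appendix A) states that, for every test function $\chi'$,

$$
Q(\chi',\chi)+i\int_k n(1+n)\,{\rm tr}\big(\Phi'[H,\Phi]\big)=S(\chi'). \tag{5}
$$

Here $H$ describes refraction. The symmetric form $Q=Q_W+Q_D+Q_A$ collects weak scattering, decay and coalescence, and absorption by matter. Each part is non-negative. The commutator term vanishes if $\Phi'=\Phi$ or $\Phi'\propto\mathbb 1$. Writing $Q(\chi)\equiv Q(\chi,\chi)$, we therefore have

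$$
T^2\kappa=S(\chi)=Q(\chi). \tag{6}
$$

For the weak interactions we keep elastic scattering on nucleons, with the transport rate for free neutrons:

$$
Q_W(\chi)=\sum_i\int_p f_i(1-f_i)\,\gamma_0x^2\,\chi_i^2,\qquad
\gamma_0=\frac{1+5g_A^2}{6\pi}G_F^2T^2n_B . \tag{7}
$$

Define $I_j=\int_0^\infty x^jf(1-f)\,dx$ at $\eta_i=0$, so that $I_2=\pi^2/6$, $I_4=7\pi^4/30$ and $I_6=31\pi^6/42$. The standard conductivity of the four species is then

$$
\kappa_0=\frac{4T^3I_2}{6\pi^2\gamma_0}=\frac{T^3}{9\gamma_0}. \tag{8}
$$

## III. Decay and absorption of the $Z'$ boson in supernovae

### A. Decay and pair coalescence

The vacuum decay rate into the two neutrino flavors is $\Gamma_0=g^2m^2/(12\pi\omega)$. A pair emitted along $\hat{\mathbf n}$ in the $Z'$ rest frame couples to the unit polarization vector $\mathbf u$ with spin projection $-1$ along $\hat{\mathbf n}$. Denoting the average over $\hat{\mathbf n}$ by angle brackets,

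$$
Q_D(\chi)=\frac32\sum_{a=\mu,\tau}\int_k n(1+n)\,\Gamma_0\,\Big\langle B_a\,\big|(\Phi-\sigma_a)\mathbf u\big|^2\Big\rangle . \tag{9}
$$

Here $\sigma_a=\chi_{\nu_a}(\mathbf p)+\chi_{\bar\nu_a}(\mathbf k-\mathbf p)$ and $B_a=1-f_{\nu_a}-f_{\bar\nu_a}$.

This form vanishes on the common drift

$$
\chi_d:\qquad\chi_i=p_r,\qquad\Phi=k_r\mathbb 1, \tag{10}
$$

which expresses momentum conservation. The diffusion formula of Ref. [7] corresponds to setting $\sigma_a=0$, and so does not contain this mode.

### B. Absorption by matter

Photons and charged leptons relax rapidly through electromagnetic interactions, so momentum given to them is lost to the matter. With $\hat\gamma_A\ge0$ the matrix of reduced absorption rates,

$$
Q_A(\chi)=\int_k n(1+n)\,{\rm tr}\big(\hat\gamma_A\Phi^2\big),\qquad\gamma_A\equiv{\rm tr}\,\hat\gamma_A . \tag{11}
$$

We shall need only a constant $\mathcal A_0$ such that $\omega\gamma_A\ge\mathcal A_0$ at all energies. Set $z=m/T$.

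For the semi-Compton process $Z'\mu\to\gamma\mu$, Appendix B gives

$$
\mathcal A_0=\frac{\alpha g^2n_s}{2M}\left[1-\frac{M^2}{(M+m)^2}\right]\left(y_0+\frac1{y_0}-\frac23\right)(1-e^{-z})\,[1-f_\mu(M)] . \tag{12}
$$

Here $y_0=\min(2,1+m/M)$, and $n_s=2\int_p(M/E)f_\mu$ is the scalar density of muons. The bound includes recoil, thermal motion and Pauli blocking.

For $Z'\to e^+e^-$ at electron degeneracy $\eta_e=3$, Appendix C gives

$$
\mathcal A_0=\frac{(\epsilon e)^2m^2}{4\pi}\,\min\left[\frac{\sinh(z/2)}{\cosh(z/2)+\cosh 3},\;0.246\right]. \tag{13}
$$

## IV. Results and discussion

### A. The plateau

Let $h=h_\nu+h_{Z'}$ be the enthalpy density of the four neutrino species and the $Z'$. Define the friction coefficients $R_W=Q_W(\chi_d)$ and $R_A=Q_A(\chi_d)$. Appendix D shows that at every coupling

$$
\kappa\ge\kappa_{\rm fl}\equiv\frac{h^2}{R_W+R_A}. \tag{14}
$$

It also shows that $\kappa\to\kappa_{\rm fl}$ when the decay rate is taken large at fixed $Q_W$ and $Q_A$. In this limit the $Z'$ carries the fraction $h_{Z'}/h$ of the flux.

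Take $\eta_i=0$ and first omit absorption. Then $h_\nu=4T^4I_4/6\pi^2$, $R_W=4\gamma_0T^5I_6/6\pi^2$ and $I_4^2/(I_2I_6)=343/775$. Let $L_0=-4\pi r^2\kappa_0\,\partial_rT$ be the standard luminosity of the four species. As $g$ increases,

$$
\frac{\kappa}{\kappa_0}\to\frac{\kappa_\infty}{\kappa_0}=\frac{343}{775}(1+w)^2,\qquad
\frac{L_{Z'}}{L_0}\to\frac{343}{775}\,w(1+w), \tag{15}
$$

where

$$
w=\frac{h_{Z'}}{h_\nu}=\frac{135\,z^3}{14\pi^4}\sum_{j\ge1}\frac{K_3(jz)}{j}\le\frac67 . \tag{16}
$$

**Table I.** Plateau values from Eq. (15).

| $m/T$ | $\ll1$ | 1 | 2 | 3 | 4 | $\gg1$ |
|---|---|---|---|---|---|---|
| $w$ | 6/7 | 0.740 | 0.525 | 0.330 | 0.190 | 0 |
| $\kappa_\infty/\kappa_0$ | 1183/775 | 1.34 | 1.03 | 0.78 | 0.63 | 343/775 |
| $L_{Z'}/L_0$ | 546/775 | 0.57 | 0.35 | 0.19 | 0.10 | 0 |

The net $Z'$ luminosity thus does not vanish as $g^{-2}$. Its limit is set by the weak opacity, since that is the only friction acting on the drifting gas. The last column of Table I is the change of spectral average noted in Ref. [13]. The total flux on the plateau exceeds the standard one by at most 53%, and falls below it for $m\gtrsim2.1\,T$.

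### B. The end of the plateau

Absorption adds a term $R_A\propto g^2$ to the denominator of Eq. (14). For $\omega\gamma_A=\mathcal A_0$ and $\eta_i=0$,

$$
\kappa_{\rm fl}=\frac{\kappa_\infty}{1+g^2/g_q^2},\qquad
\frac{g^2}{g_q^2}=\frac{R_A}{R_W}=\frac{63\,z^2}{62\pi^6}\,\frac{\mathcal A_0}{\gamma_0T}\sum_{j\ge1}\frac{K_2(jz)}{j}. \tag{17}
$$

This alone does not establish a suppression, because Eq. (14) is a lower bound. Low-energy neutrinos rarely find a partner energetic enough to form a $Z'$, and they could keep carrying heat. An upper bound is needed.

Let $\beta=z^2/4$, $\eta=\max(|\eta_\mu|,|\eta_\tau|)$ and $c_\eta=(\cosh2\eta_\mu+\cosh2\eta_\tau)/2$. Define

$$
\frac1{\mathcal A}=\frac1{\mathcal A_0}+\frac{42\pi(1+e^{\eta})}{g^2m^2\tanh(z/2)},\qquad
G(\xi)=2\,[{\rm E}_2(\xi)-{\rm E}_2(2\xi)], \tag{18}
$$

where ${\rm E}_2$ is the exponential integral. Appendix E proves that, for any $x_c>0$,

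$$
\boxed{\;\frac{\kappa}{\kappa_0}\le\frac{x_c^3}{2\pi^2}+\frac{3}{2\pi^2}\,\frac{\gamma_0T}{\mathcal A}\left(\sqrt{8c_\eta J}+33.5\right)^2,\qquad
J=\int_{x_c}^\infty\frac{x^6e^{-x}\,dx}{G(\beta/x)}\;} \tag{19}
$$

The first term bounds the flux carried by neutrinos with $E<x_cT$. The second term has the form $g_+^2/g^2$. The choice $x_c=\beta/8$ gives

$$
J\le\frac{720}{\beta}+1584+57.6\,\beta^2+\frac{\beta^6}{16}. \tag{20}
$$

Equation (19) assumes no hierarchy among the rates and no fluid behavior. It allows arbitrary coherence between the $Z'$ polarizations. It also survives the addition of further collisions that obey detailed balance, since they only increase $Q$.

### C. Two benchmark zones

We choose round values typical of a PNS about one second after bounce [18]. They are not read from a simulation. In both zones we set $\eta_i=0$ and $g_A=1.27$.

- **Core.** We take $T=M/3=35.2$ MeV, $n_B=0.15\ {\rm fm^{-3}}$ and $\mu_\mu=M$. This gives a muon fraction of 0.035, $n_s=2.49\times10^4\ {\rm MeV^3}$ and $\gamma_0T=3.29\times10^{-12}\ {\rm MeV^2}$. We use Eq. (12).
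- **Outer layer.** We take $T=6$ MeV, $n_B=1.5\times10^{-3}\ {\rm fm^{-3}}$ and $\eta_e=3$, with no muons. This gives an electron fraction of 0.036 and $\gamma_0T=1.63\times10^{-16}\ {\rm MeV^2}$. We use Eq. (13).

The three masses in each zone correspond to $z=2,3,4$. For these, the second term of Eq. (19) is $(4442,\ 4202,\ 5309)\times\gamma_0T/\mathcal A$. The first term is $(0.0001,\ 0.0011,\ 0.0063)$.

**Table II.** Suppression of the conductivity. The last two columns refer to the listed value of $g$, and the last is rounded upward.

| Zone | $m$ (MeV) | $\mathcal A_0/g^2$ (MeV²) | $g_q/10^{-4}$ | $g_+/10^{-4}$ | $g/10^{-4}$ | $\kappa_{\rm fl}/\kappa_0$ | Bound on $\kappa/\kappa_0$ |
|---|---|---|---|---|---|---|---|
| Core | 70 | 0.381 | 0.88 | 2.0 | 5 | 0.031 | 0.16 |
| Core | 106 | 0.562 | 0.99 | 1.6 | 5 | 0.030 | 0.11 |
| Core | 141 | 0.632 | 1.3 | 1.7 | 5 | 0.041 | 0.12 |
| Outer | 12 | $2.22\times10^{-5}$ | 0.81 | 1.8 | 4 | 0.041 | 0.21 |
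| Outer | 18 | $8.44\times10^{-5}$ | 0.57 | 0.90 | 4 | 0.016 | 0.052 |
| Outer | 24 | $2.16\times10^{-4}$ | 0.51 | 0.63 | 4 | 0.010 | 0.032 |

If the absorption rate were exactly $\mathcal A_0/\omega$, the conductivity would lie between the last two columns. These differ by a factor of three to five. The actual rate is larger, which lowers $g_q$ and $\kappa_{\rm fl}$ and leaves the upper bound valid. A degeneracy $|\eta_\mu|=1$ would roughly double the upper bound in the core.

The listed couplings are below the NA64$\mu$ limit [19]. They are also compatible with $\Delta a_\mu=(38\pm63)\times10^{-11}$ [20]. At $2\sigma$ this allows $g\le4.1\times10^{-4}$ at 12 MeV and $g\le6.5\times10^{-4}$ at 70 MeV, and the limit weakens with mass.

The plateau begins roughly where $\Gamma_0$ exceeds the weak rate. This estimate gives $g\sim10^{-6}$ in the core and $g\sim10^{-7}$ in the outer layer. The plateau ends at or before $g_q$.

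### D. Implications for SN1987A

The model is not inert between the trapping limit and the laboratory limits. Where all flavors are nondegenerate, $\nu_\mu$, $\nu_\tau$ and their antiparticles normally carry at least two thirds of the neutrino heat flux. Table II shows that most of this channel can be closed. The momentum argument of Ref. [11] is correct for coalescence and decay alone, but it does not extend to the full model at $g\gtrsim10^{-4}$.

We stop short of an exclusion, for three reasons.

First, our bounds are local and refer to a given temperature gradient, whereas the star will readjust.

Second, convection carries much of the heat in the PNS interior [13] and may partly make up for the lost conduction. The outer-layer result is therefore of particular interest, since it concerns the region where neutrinos must take over the flux. It suggests that $\nu_\mu$ and $\nu_\tau$ decouple farther out, with softer spectra.

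Third, the standard mean free path in that layer is already near a kilometer, so $\kappa_0$ serves there mainly as a normalization. Predicting the signal requires a transport simulation.

The outer-layer numbers also assume that no tree-level mixing cancels the loop-induced $\epsilon$. The core numbers do not depend on this assumption.

## V. Summary and conclusions

We have determined the large-coupling behavior of diffusive energy transport by the $L_\mu-L_\tau$ gauge boson, including the response of the neutrinos.

The net $Z'$ luminosity first reaches the plateau of Eq. (15). This replaces both the one-way plateau of Ref. [4] and the $g^{-2}$ law obtained with neutrinos held in equilibrium. Absorption of the $Z'$ then ends the plateau and suppresses heat conduction by $\nu_\mu$ and $\nu_\tau$ as well. Equations (14) and (19) bound the conductivity from both sides. In our benchmark zones the suppression is at least a factor of about 5 to 30 at allowed couplings.

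The mechanism requires only that a boson equilibrate with neutrinos and be absorbed by matter. It should therefore be included when other such models are studied beyond the trapping limit.

## Appendix A: The collision terms

At fixed $\eta_i$, the streaming term of a neutrino is $f_i(1-f_i)\,p_r\,\partial_rT/T^2$. That of the $Z'$ is $n(1+n)\,k_r\,\partial_rT/T^2$. Together they give the right side of Eq. (5).

We use the standard kinetic equations for occupation matrices [21]. With $f,f'$ the occupations of the neutrino and antineutrino,

$$
\dot\varrho=-i[H,\varrho]-\tfrac12\{\hat\gamma_A,\varrho-n\}
+\frac{3\Gamma_0}{2}\sum_a\Big\langle\tfrac12\big\{\mathbf u\mathbf u^\dagger,\ (1+\varrho)ff'-\varrho(1-f)(1-f')\big\}\Big\rangle . \tag{A1}
$$

The normalization follows from $\langle\mathbf u\mathbf u^\dagger\rangle=\mathbb 1/3$. In equilibrium,

$$
(1+n)ff'=n(1-f)(1-f')=n(1+n)B_a .
$$

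Inserting Eq. (3), the gain minus loss expression in Eq. (A1) becomes $n(1+n)B_a(\Phi-\sigma_a)\,\partial_rT/T^2$.

Each boson created removes one neutrino and one antineutrino. Multiplying the boson equation by $\Phi'$ and the neutrino equations by $\chi_i'$, and summing, therefore produces the factor $\Phi'-\sigma_a'$. This gives Eq. (9). The first two terms of Eq. (A1) give the commutator in Eq. (5) and the form (11). Elastic scattering acts on a dipole perturbation through its transport rate, which gives Eq. (7).

## Appendix B: Semi-Compton absorption

Let $\omega'$ and $k'$ be the $Z'$ energy and momentum in the rest frame of the initial muon. Set $a=s-M^2=2M\omega'+m^2$, $b=M^2-u$ and $\Delta=m^2+2M^2$.

The tree-level squared amplitude, summed over all spins and polarizations, is $8e^2g^2\mathcal F$ with

$$
\mathcal F=\frac ab+\frac ba+2\Delta\left[\frac{m^2}{ab}+\frac1a-\frac1b+M^2\Big(\frac1a-\frac1b\Big)^2\right]. \tag{B1}
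$$

At $m=0$ this is the Klein–Nishina expression. The two-body phase space has volume $a/(8\pi s)$.

Write $b=a\rho/s$. Over phase space, $\rho$ is uniformly distributed between $\rho_\pm=M(M+\omega'\pm k')$. Since $\rho_+\rho_-=M^2s$ and $\rho_++\rho_-=s+M^2-m^2$, the bracket in Eq. (B1) equals

$$
-\frac{s\,(\rho_+-\rho)(\rho-\rho_-)}{a^2\rho^2}.
$$

Define $\bar\rho=M(M+\omega')$, $y=s/\bar\rho$, $v=k'/(M+\omega')$ and $\ell=v^{-1}\,{\rm artanh}\,v$. Averaging over $\rho$ gives

$$
\bar{\mathcal F}=y+\frac1y-(\ell-1)\left(\frac{4\Delta s}{a^2}-y\right). \tag{B2}
$$

The series for $\ell$ shows that

$$
0\le\ell-1\le\frac{v^2}{3(1-v^2)}=\frac{k'^2}{3s}.
$$

The identity $a^2=4M^2k'^2+4m^2\bar\rho+m^4$ shows that

$$
\frac{4\Delta s}{a^2}-y\le\frac{8M^2s}{a^2}\le\frac{2s}{k'^2}.
$$

Hence $\bar{\mathcal F}\ge y+1/y-2/3$. Moreover, $y$ moves monotonically from $1+m/M$ at threshold to 2 at high energy, so $y\ge y_0$. Also $a/s\ge1-M^2/(M+m)^2$.

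Without final-state statistical factors, $\omega$ times the polarization-summed absorption rate is

$$
\frac{\alpha g^2}{2M}\,2\!\int_p\frac ME\,f_\mu\,\frac as\,\bar{\mathcal F}. \tag{B3}
$$

Bose enhancement of the photon is at least 1, and Pauli blocking of the muon leaves a factor of at least $1-f_\mu(M)$. Passing to the reduced rate supplies the factor $1-e^{-\omega/T}\ge1-e^{-z}$. This proves Eq. (12).

Plasma corrections are small for the core masses in Table II. Muon-induced mixing with the photon changes the coupling by a fraction of order $e^2n_s/(Mm^2)<1\%$. The squared photon mass is about 1% of $a$ or less.

## Appendix C: Decay into electrons

We neglect the electron mass. Plasma corrections at the outer benchmark are at the level of a few percent. The polarization-summed decay is isotropic in the $Z'$ rest frame, so

$$
\omega\gamma_A=\frac{(\epsilon e)^2m^2}{4\pi}\,\bar b,\qquad
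b(x)=1-f_{e^-}(x)-f_{e^+}(x)=\frac{\sinh x}{\cosh x+\cosh\eta_e}. \tag{C1}
$$

Here $\bar b$ is the mean of $b$ over the interval with endpoints $(\omega\pm k)/2T$.

The function $b$ is increasing. It is convex up to the point $x_*$ given by $\cosh x_*=\cosh\eta_e-2/\cosh\eta_e$.

Pair each $x$ with $\omega/T-x$. If both lie below $x_*$, convexity shows that the mean of $b$ over the pair is at least $b(\omega/2T)\ge b(z/2)$. Otherwise the mean is at least $b(x_*)/2$, which is $0.246$ for $\eta_e=3$. This proves Eq. (13).

## Appendix D: The plateau

Integration by parts gives $S(\chi_d)=Th$. Using $\chi_d$ as the test function in Eq. (5) yields

$$
Th=Q(\chi_d,\chi)=(Q_W+Q_A)(\chi_d,\chi). \tag{D1}
$$

The Cauchy–Schwarz inequality and Eq. (6) then give $(Th)^2\le(R_W+R_A)\,T^2\kappa$. This is Eq. (14).

For the limit we use the following inequality, proved in Appendix E. With $\|X\|^2={\rm tr}\,X^2$,

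$$
Q_D\ge\frac12\sum_a\int_k n(1+n)\,\gamma_D\,\big\langle\|\Phi-\sigma_a\|^2\big\rangle,\qquad
\gamma_D=\frac27\,\Gamma_0\,\frac{\tanh(\omega/2T)}{1+e^\eta}. \tag{D2}
$$

**The drift is the only zero mode.** If $Q_D=0$, then $\Phi=\sigma_a\mathbb 1$, so $\sigma_a$ is independent of the decay direction. Write $\chi_i=a_i(E)\,p_r$.

Rotating the pair about $\mathbf k$ changes $\sigma_a$ in proportion to $a_\nu(E)-a_{\bar\nu}(E')$. This difference must therefore vanish almost everywhere in the allowed region $4EE'>m^2$. Any two neutrino energies have partners in common, so both functions equal a single constant. The two flavors share $\Phi$ and hence share this constant.

**Both parts of $S$ are bounded in the norm $Q^{1/2}$.** For the neutrino part this follows from the Cauchy–Schwarz inequality with $Q_W$.

For the boson part, write ${\rm tr}\,\Phi=\langle{\rm tr}(\Phi-\sigma_a)\rangle+3\langle\sigma_a\rangle$. Equation (D2) controls the first term. By Eq. (E4) below, the second is bounded by integrals of $|\chi_i(E)|$ against a weight of order $(1+x_0^2)e^{-x_0}$, where $x_0=x+\beta/x$. This weight is square integrable against $1/[x^4f_i(1-f_i)]$, so $Q_W$ controls it.

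**The limit.** Replace $Q_D$ by $\Lambda Q_D$ with $\Lambda\ge1$, allowing $H$ to depend on $\Lambda$. Let $\chi_\Lambda$ be the solution. By Eq. (6) and the boundedness of $S$, the quantity $(Q_W+Q_A+\Lambda Q_D)(\chi_\Lambda)$ is bounded uniformly in $\Lambda$.

Every sequence $\Lambda\to\infty$ therefore has a weakly convergent subsequence. Its limit has $Q_D=0$, by weak lower semicontinuity, and so equals $c\chi_d$. Equation (D1) fixes $c=Th/(R_W+R_A)$, so the whole family converges weakly.

The neutrino and boson parts of $S$ then tend to $cTh_\nu$ and $cTh_{Z'}$. This proves the limiting statements of Sec. IV A. Equations (16) and (17) follow on expanding $n(1+n)=\sum_jje^{-j\omega/T}$.

## Appendix E: The upper bound

**1. Polarization.** Write $\Phi-\sigma_a=\Phi_0+d\,\mathbb 1$, where $\Phi_0$ is traceless and only $d$ depends on $\hat{\mathbf n}$. Decompose $\Phi_0=P+\mathbf b\cdot\mathbf J$, with $P$ real, symmetric and traceless, and $\mathbf J$ the spin-1 matrices. Then

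$$
\mathbf u^\dagger\Phi_0\mathbf u=-\tfrac12\hat{\mathbf n}\cdot P\hat{\mathbf n}-\mathbf b\cdot\hat{\mathbf n}.
$$

Its mean square is $\|P\|^2/30+\|\mathbf b\cdot\mathbf J\|^2/6\le\|\Phi_0\|^2/6$. It follows that

$$
3\big\langle|(\Phi-\sigma_a)\mathbf u|^2\big\rangle
=\|\Phi_0\|^2+3\langle d^2\rangle+6\langle d\,\mathbf u^\dagger\Phi_0\mathbf u\rangle
\ge\Big(1-\tfrac1{\sqrt2}\Big)\big\langle\|\Phi-\sigma_a\|^2\big\rangle . \tag{E1}
$$

Since $|E-E'|\le\omega$, the blocking factor obeys

$$
B_a=\frac{\sinh(\omega/2T)}{\cosh(\omega/2T)+\cosh[(E-E')/2T-\eta_a]}\ge\frac{\tanh(\omega/2T)}{1+e^\eta}. \tag{E2}
$$

With $1-1/\sqrt2>2/7$, these two inequalities prove Eq. (D2).

**2. Decay and absorption in series.** Set $Q_Z=Q_D+Q_A$. Equations (11) and (D2) give

$$
Q_Z\ge\frac12\sum_a\int_k n(1+n)\langle q_a\rangle,\qquad
q_a={\rm tr}(\hat\gamma_A\Phi^2)+\gamma_D\|\Phi-\sigma_a\|^2 .
$$

The matrix $\Pi=\hat\gamma_A/\gamma_A$ is non-negative with unit trace. Therefore

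$$
\sigma_a={\rm tr}(\Pi\Phi)-{\rm tr}[\Pi(\Phi-\sigma_a)],\qquad
{\rm tr}\,\Phi=3\,{\rm tr}(\Pi\Phi)+{\rm tr}[(1-3\Pi)(\Phi-\sigma_a)].
$$

We also have $[{\rm tr}(\Pi\Phi)]^2\le{\rm tr}(\Pi\Phi^2)$, $\|\Pi\|\le1$ and $\|1-3\Pi\|^2\le6$. By Eq. (18), $\gamma_A^{-1}+\gamma_D^{-1}\le\omega/\mathcal A$. The Cauchy–Schwarz inequality now gives

$$
\sigma_a^2\le\frac{\omega}{\mathcal A}\,q_a,\qquad({\rm tr}\,\Phi)^2\le\frac{9\omega}{\mathcal A}\,q_a . \tag{E3}
$$

**3. From pairs to single neutrinos.** The pair measure is

$$
\int_k\langle\,\cdot\,\rangle=\frac1{2\pi^2}\int_{4EE'>m^2}\omega\,dE\,dE'\ \overline{(\,\cdot\,)}, \tag{E4}
$$

where the bar averages over rigid rotations of the pair. The opening angle has cosine $C=1-2\beta/(xx')$. Hence

$$
\overline{\sigma_a^2}=\tfrac13\big(\chi_\nu^2+\chi_{\bar\nu}^2+2C\chi_\nu\chi_{\bar\nu}\big)\ge\tfrac13(1-|C|)\big(\chi_\nu^2+\chi_{\bar\nu}^2\big).
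$$

We use $n(1+n)\ge e^{-x-x'}$ and integrate over the partner energy. With $\xi=\beta/x$,

$$
\int_\xi^\infty dx'\,e^{-x'}\left(1-\left|1-\frac{2\xi}{x'}\right|\right)=G(\xi).
$$

The first inequality in Eq. (E3) thus yields

$$
Q_Z\ge\frac{\mathcal AT^2}{12\pi^2}\sum_i\int_0^\infty dx\,e^{-x}\,G(\beta/x)\,\chi_i^2 . \tag{E5}
$$

**4. Bounding the flux.** Split $S=S_<+S_>+S_{Z'}$. The first two terms are the parts below and above $x_c$ of

$$
\frac{T^4}{6\pi^2}\sum_i\int dx\,x^3f_i(1-f_i)\,\chi_i .
$$

We apply the Cauchy–Schwarz inequality to each of the three terms. For $S_<$ we use Eq. (7) and $f_i(1-f_i)\le1/4$. For $S_>$ we use Eq. (E5) and $f_i(1-f_i)\le e^{\eta_i-x}$. For $S_{Z'}$ we use the second inequality in Eq. (E3) and

$$
\int_m^\infty d\omega\,k^3\omega^2\,n(1+n)\le120\,\zeta(5)\,T^6 .
$$

The results are

$$
S_<^2\le\frac{T^5x_c^3}{18\pi^2\gamma_0}\,Q_W,\qquad
S_>^2\le\frac{T^6\,8c_\eta J}{6\pi^2\mathcal A}\,Q_Z,\qquad
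S_{Z'}^2\le\frac{T^6\,(33.5)^2}{6\pi^2\mathcal A}\,Q_Z . \tag{E6}
$$

Adding the square roots and applying the Cauchy–Schwarz inequality once more gives

$$
S^2\le\left[\frac{T^5x_c^3}{18\pi^2\gamma_0}+\frac{T^6\big(\sqrt{8c_\eta J}+33.5\big)^2}{6\pi^2\mathcal A}\right]Q .
$$

By Eq. (6), the bracket is an upper bound on $T^2\kappa$. Dividing by $T^2\kappa_0$ proves Eq. (19).

**5. Evaluating $J$.** For $0<\xi\le8$ we use

$$
\frac1{G(\xi)}\le\frac1{7\xi}+\frac{11}5+\frac{12}5\xi^2+\frac{\xi^6}{16}. \tag{E7}
$$

For $\xi\le0.01$ this holds because $G(\xi)/\xi=2\int_1^2{\rm E}_1(\xi t)\,dt$ is decreasing and $G(0.01)=0.0731$. On the remaining interval it is a numerical inequality in one variable, which we checked against tabulated values of ${\rm E}_2$ [22]. The smallest margin is about 5%, near $\xi=1.5$. Representative values are:

| $\xi$ | 0.02 | 0.05 | 0.1 | 0.3 | 1 | 1.5 | 2 | 4 | 8 |
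|---|---|---|---|---|---|---|---|---|---|
| Left side | 8.39 | 4.75 | 3.37 | 2.59 | 4.51 | 8.01 | 14.6 | 158 | $1.47\times10^4$ |
| Right side | 9.34 | 5.06 | 3.65 | 2.89 | 4.81 | 8.41 | 15.9 | 297 | $1.65\times10^4$ |

With $x_c=\beta/8$, we insert Eq. (E7) into $J$ and extend the integral down to zero. This gives Eq. (20). Equation (19) itself does not depend on this numerical step.
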